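\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the separating norm theorem]
{A short proof of the separating norm theorem for the semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 35K58, Secondary 35A01, 35B44}
\keywords{Semilinear heat equation, separating norm, trace inequality, Jensen's inequality.}

\begin{abstract}
Takahashi recently found an explicit norm whose size decides,
up to a constant factor, whether the solution of $u_t-\Delta u=u^p$
with a given nonnegative bounded datum is global or blows up.
We give a short and self-contained proof of this theorem.
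Blow-up is obtained by testing the equation against a power of a reflected heat flow.
Global existence is obtained from the dual of the inequality defining the norm,
together with one estimate that covers the whole Duhamel integral.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq1$ and $p>1$. This note concerns the Cauchy problem
\begin{equation}\label{eq:main}
\left\{ \begin{aligned}
	&u_t-\Delta u=u^p, && x\in \R^n,\; t>0, \\
	&u(x,0)=u_0(x), && x\in \R^n,
\end{aligned}
\right.
\end{equation}
with $0\leq u_0\in L^\infty(\R^n)$.
Write $G(x,t):=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$ and $S(t)f:=G(\cdot,t)*f$.
By the standard local theory
\cite[Definition 15.1, Propositions 16.1, 51.40]{QS19},
there is a nonnegative classical solution $u$
on a maximal time interval $(0,T_*)$, where $T_*=T_*(u_0)\in(0,\infty]$.
It is bounded on $\R^n\times(0,T)$ for every $T<T_*$,
it is unbounded if $T_*<\infty$, and it satisfies
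\begin{equation}\label{eq:mild}
	u(t)=S(t)u_0+\int_0^t S(t-s)[u(s)^p]\,ds.
\end{equation}
Nontrivial global solutions exist exactly when $p$ exceeds
the Fujita exponent $p_F:=1+2/n$, see \cite{Fu66,Ha73,Su75}.

A norm $\|\cdot\|$, which may take the value $\infty$,
is called \emph{separating} if there are constants $0<c<C<\infty$ such that
every nonnegative $u_0\in L^\infty(\R^n)$ satisfies
\[
	\|u_0\|\leq c \;\Longrightarrow\; T_*(u_0)=\infty,
	\qquad
	\|u_0\|\geq C \;\Longrightarrow\; T_*(u_0)<\infty.
\]
Quittner and Souplet \cite[OP 2.2]{QS19} asked for such a norm.
The scale invariant Morrey norms come close.
Smallness in $M^{m,2m/(p-1)}$ with $m>1$ gives global existence
(Souplet \cite{So17}), and largeness in $M^{1,2/(p-1)}$ gives blow-up
(Biler \cite{Bi18}).

The question was answered by Takahashi \cite{Ta26}.
Put $q:=p/(p-1)$, let $\|\cdot\|_m$ be the norm of $L^m(\R^n)$, and define
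\begin{equation}\label{eq:Xdef}
	E(\phi):=\int_0^\infty \|\Delta S(s)\phi\|_q^q\,ds,
	\qquad
	\|f\|_X:=\sup_{0\not\equiv\phi\in C_0^\infty(\R^n)}
	\frac{1}{E(\phi)}\int_{\R^n}|f||\phi|^q\,dx.
\end{equation}
Let $X$ be the set of $f\in L^\infty(\R^n)$ with $\|f\|_X<\infty$.
Our aim is a simpler proof of his main result, \cite[Theorem 1.1]{Ta26}.

\begin{theorem}[Takahashi]\label{th:main}
For $n\geq1$ and $p>p_F$, the norm $\|\cdot\|_X$ is separating,
and every separating norm is equivalent to it on nonnegative functions.
\end{theorem}

There are related criteria in terms of capacities.
Nguyen \cite{Ng23} obtained global solutions for data dominated by a Riesz capacity.
Diebou and Phuc \cite{DP26} introduced a space of distributions,
defined through a parabolic capacity, in which smallness gives a global solution
and which contains the datum of every nonnegative global solution.
Their work also treats sign-changing data, and it relies on
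parabolic potential theory and Calder\'on--Zygmund estimates.
We need none of these tools, and we use no result of \cite{Ta26}.

The proof below differs from that of \cite{Ta26} in three ways.
\begin{itemize}
\item
For blow-up, we test \eqref{eq:main} against $|S(t)\phi-S(2T-t)\phi|^q$,
which produces the quotient in \eqref{eq:Xdef} directly.
This avoids the intermediate inequality for potentials of nonnegative sources,
its extension to $L^q$ sources, and the representation of $\phi$ as a potential.
\item
For global existence, the hypothesis is used only once,
in the linear dual form given in Lemma \ref{lem:dual}.
This replaces the nonlinear truncation and absorption argument
of \cite[Lemma 4.3]{Ta26}.
\item
In \cite{Ta26} the Duhamel integral is split at $t/2$, and the second half
requires a separate decay estimate for $S(t)u_0$.
We observe that, by Jensen's inequality, its integrand is nonincreasing in time.
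Moving each time $s$ back to $s/q$ then gives one bound on all of $(0,t)$.
The splitting disappears, and the decay estimate becomes a consequence.
\end{itemize}

Several ideas are borrowed.
The pointwise bound \eqref{eq:key}, the weight $G^{1/p}$ with the accompanying
comparison of Gaussians, and the use of the kernel $1/(s+\tau)$
come from \cite[Section 4]{Ta26}.
Testing against $q$-th powers goes back to Baras and Pierre \cite{BP85},
and powers of heat extensions serve as test functions in the work of
Marcus and V\'eron \cite{MV13} on equations with absorption.
The link between weighted norm inequalities, their duals and bounds like \eqref{eq:key}
was developed by Kalton and Verbitsky \cite{KV99}.
For multiples of $S(t)u_0$ as supersolutions, and for other uses of
Jensen's inequality in this problem,
see Weissler \cite{We81} and Robinson and Sier\.z\k{e}ga \cite{RS13}.

Section \ref{sec:property} contains the dual inequality.
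The blow-up half of Theorem \ref{th:main} is proved in Section \ref{sec:gex}
and the existence half in Section \ref{sec:ex}.
All functions are real-valued, and integrals with no stated domain are over $\R^n$.

\section{Properties of the norm}\label{sec:property}
We have $|\Delta G(x,s)|\leq \bigl(|x|^2/(4s^2)+n/(2s)\bigr)G(x,s)$
and $\int |x|^2G(x,s)\,dx=2ns$.
Hence $\|\Delta G(\cdot,s)\|_1\leq n/s$, and
\begin{equation}\label{eq:smooth}
	\|\Delta S(s)\phi\|_q\leq \frac{n}{s}\|\phi\|_q \quad (s>0).
\end{equation}
We begin by checking that \eqref{eq:Xdef} makes sense
and that it extends to the Schwartz space $\cS$.

\begin{lemma}\label{lem:norm}
The functional $\|\cdot\|_X$ is a norm on $X$, and
\begin{equation}\label{eq:trace}
	\int |f||\phi|^q\,dx\leq \|f\|_X E(\phi)
	\quad\mbox{for } f\in X,\; \phi\in\cS.
\end{equation}
\end{lemma}

\begin{proof}
Using $\|\Delta S(s)\phi\|_q\leq\|\Delta\phi\|_q$ for $s\leq1$
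and \eqref{eq:smooth} for $s>1$, we get
\[
	E(\phi)\leq \|\Delta\phi\|_q^q+\frac{n^q}{q-1}\|\phi\|_q^q.
\]
So $E^{1/q}$ is a continuous seminorm on $\cS$.
If $E(\phi)=0$, then $\Delta\phi=\lim_{s\to0}\Delta S(s)\phi=0$, and so $\phi=0$.
Thus $\|f\|_X$ is a well-defined supremum of seminorms of $f$,
and it vanishes only if $f=0$ a.e.
Both sides of \eqref{eq:trace} are continuous in $\phi\in\cS$,
so the inequality extends from the dense subspace $C_0^\infty(\R^n)$.
\end{proof}

Next we dualize \eqref{eq:trace}.
We use Hilbert's inequality \cite[Theorem 316]{HLP52}: for $a\geq0$,
\begin{equation}\label{eq:hilbert}
	\left\|\int_0^\infty \frac{a(s)}{s+\tau}\,ds\right\|_{L^q((0,\infty),d\tau)}
	\leq \frac{\pi}{\sin(\pi/q)}\|a\|_{L^q(0,\infty)}.
\end{equation}
(Substitute $s=\sigma\tau$ and apply Minkowski's inequality. The constant is
$\int_0^\infty \sigma^{-1/q}(1+\sigma)^{-1}d\sigma$.)
Set $K:=n\pi/\sin(\pi/q)$.

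\begin{lemma}\label{lem:dual}
If $0\leq f\in X$ and $0\leq\psi\in L^p(\R^n)$, then
\[
	\int_0^\infty \|S(s)(f\psi)\|_p^p\,ds
	\leq K^p\|f\|_X^{p-1}\int f\psi^p\,dx.
\]
\end{lemma}

\begin{proof}
Let $Q:=\R^n\times(0,\infty)$ and $h\in C_0^\infty(Q)$, and put
$\phi:=\int_0^\infty S(s)h(s)\,ds\in\cS$. By \eqref{eq:smooth},
\[
	\|\Delta S(\tau)\phi\|_q
	\leq \int_0^\infty \|\Delta S(s+\tau)h(s)\|_q\,ds
	\leq n\int_0^\infty \frac{\|h(s)\|_q}{s+\tau}\,ds,
\]
so \eqref{eq:hilbert} gives $E(\phi)^{1/q}\leq K\|h\|_{L^q(Q)}$.
The symmetry of $S(s)$, H\"older's inequality for the measure $f\,dx$
and \eqref{eq:trace} now yield
\[
\begin{aligned}
	\left|\iint_Q h\,S(s)(f\psi)\,dxds\right|
	=\left|\int f\psi\phi\,dx\right|
	&\leq \left(\int f\psi^p\,dx\right)^{1/p}\left(\int f|\phi|^q\,dx\right)^{1/q}\\
	&\leq K\|f\|_X^{1/q}\left(\int f\psi^p\,dx\right)^{1/p}\|h\|_{L^q(Q)}.
\end{aligned}
\]
Take the supremum over $h$ with $\|h\|_{L^q(Q)}\leq1$,
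raise to the power $p$, and use $p/q=p-1$.
\end{proof}

The hypothesis $p>p_F$ will play no role in our proofs.
It is needed only for $X\neq\{0\}$.
Indeed, let $0\leq f\in X$ be nontrivial, and let $\psi$ be the indicator of a ball
on which $f$ has positive integral.
For large $s$ we have $S(s)(f\psi)\geq \gamma s^{-n/2}$ on $\{|x|\leq\sqrt{s}\}$,
with $\gamma>0$ independent of $s$.
By Lemma \ref{lem:dual}, $s^{-n(p-1)/2}$ is integrable at infinity,
which means $p>p_F$. This recovers \cite[Lemma 2.2]{Ta26}.

\section{Estimate of the data of global solutions}\label{sec:gex}
The blow-up half of the theorem is the following bound,
whose constant is the same as in \cite[Proposition 3.1]{Ta26}.

\begin{proposition}\label{pro:esti}
If $0\leq u_0\in L^\infty(\R^n)$ and $T_*(u_0)=\infty$, then
$\|u_0\|_X\leq 2^q(p-1)^{1-q}$.
\end{proposition}

\begin{proof}
Fix $\phi\in C_0^\infty(\R^n)$ and $T>0$. For $0\leq t\leq T$, put
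\[
	v(t):=S(t)\phi-S(2T-t)\phi,\qquad h(t):=2\Delta S(t)\phi.
\]
Then $v\in C^1([0,T];\cS)$, $v(T)=0$ and $v_t+\Delta v=h$.
For $0<\eps\leq1$, the function $j(r):=(r^2+\eps^2)^{q/2}-\eps^q$
is smooth and convex, and $j(0)=0$.
Hence $j(v)$ belongs to $C^1([0,T];\cS)$, vanishes at $t=T$, and satisfies
\[
	(\partial_t+\Delta)j(v)=j'(v)h+j''(v)|\nabla v|^2\geq -|j'(v)||h|.
\]
Since $u$ is bounded on $\R^n\times(0,T)$,
we may use $j(v)$ as a test function in \eqref{eq:main}. As $u\geq0$, this gives
\[
\begin{aligned}
	\int u_0\,j(v(0))\,dx
	&=-\int_0^T\!\!\int \bigl(u\,(\partial_t+\Delta)j(v)+u^pj(v)\bigr)\,dxdt\\
	&\leq \int_0^T\!\!\int \bigl(u|j'(v)||h|-u^pj(v)\bigr)\,dxdt.
\end{aligned}
\]
Because $v$ is bounded, we have $|j'(v)|\leq C$ and $0\leq j(v)\leq C|v|$
uniformly in $\eps$. We let $\eps\to0$ by dominated convergence.
With $a:=u|v|^{q-1}$, so that $a^p=u^p|v|^q$, the result is
\[
	\int u_0|\phi-S(2T)\phi|^q\,dx
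	\leq \int_0^T\!\!\int \bigl(qa|h|-a^p\bigr)\,dxdt
	\leq 2^q(p-1)^{1-q}E(\phi).
\]
The last step is Young's inequality $qab-a^p\leq (p-1)^{1-q}b^q$ for $a,b\geq0$.
Finally, $S(2T)\phi\to0$ uniformly as $T\to\infty$, and Fatou's lemma gives
$\int u_0|\phi|^q\,dx\leq 2^q(p-1)^{1-q}E(\phi)$.
\end{proof}

\section{Construction of global solutions}\label{sec:ex}
Set $A:=(pq^p)^{n/2}$ and $B:=AK^p$, and write $U(t):=S(t)u_0$.

\begin{proposition}\label{pro:ex}
If $0\leq u_0\in X$ and $2^pB\|u_0\|_X^{p-1}\leq1$, then $T_*(u_0)=\infty$ and
\[
	u(x,t)\leq 2U(x,t)\leq 2B^{\frac{1}{p-1}}\|u_0\|_X\,t^{-\frac{1}{p-1}}
	\quad (x\in\R^n,\; t>0).
\]
\end{proposition}

We shall show that $2U$ is a supersolution of \eqref{eq:mild}.
For $0<r<s\leq t$, Jensen's inequality gives
$U(s)^p=(S(s-r)U(r))^p\leq S(s-r)[U(r)^p]$, and therefore
\begin{equation}\label{eq:mono}
	S(t-s)[U(s)^p]\leq S(t-r)[U(r)^p].
\end{equation}
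This lets us bound the Duhamel integrand, at every time,
by the integrand in Lemma \ref{lem:dual}.

\begin{lemma}\label{lem:slice}
Fix $x\in\R^n$ and $t>0$, and let $\psi(z):=G(x-z,t)^{1/p}$. Then
\[
	S(t-s)[U(s)^p](x)\leq A\,\|S(s)(u_0\psi)\|_p^p
	\quad\mbox{for } 0<s<t.
\]
\end{lemma}

\begin{proof}
Take $r:=s/q$, so that $t-r\geq t/p$.
The triangle and Cauchy--Schwarz inequalities give
\[
	\frac{|x-z|^2}{t}\leq\frac{|x-y|^2}{t-r}+\frac{|y-z|^2}{r}
	\quad (y,z\in\R^n),
\]
and hence $G(x-y,t-r)\leq p^{n/2}\,G(x-z,t)\,e^{|y-z|^2/(4r)}$.
Take $p$-th roots and multiply by $G(y-z,r)$.
Since $G(y-z,r)\,e^{|y-z|^2/(4pr)}=q^{n/2}G(y-z,s)$, we find
\[
	G(x-y,t-r)^{1/p}\,G(y-z,r)\leq A^{1/p}\,\psi(z)\,G(y-z,s).
\]
Integration against $u_0(z)\,dz$ gives
\[
	G(x-y,t-r)^{1/p}\,U(y,r)\leq A^{1/p}\,S(s)(u_0\psi)(y).
\]
Raising this to the power $p$ and integrating in $y$, we obtain
$S(t-r)[U(r)^p](x)\leq A\|S(s)(u_0\psi)\|_p^p$.
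The lemma follows from \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:ex}]
Integrate the inequality of Lemma \ref{lem:slice} over $s\in(0,t)$
and apply Lemma \ref{lem:dual}.
Since $\int u_0\psi^p\,dz=U(x,t)$, we get
\begin{equation}\label{eq:key}
	\int_0^t S(t-s)[U(s)^p]\,ds\leq B\|u_0\|_X^{p-1}\,U(t)\quad (t>0).
\end{equation}
Let $\Phi[u]$ denote the right-hand side of \eqref{eq:mild}.
The map $\Phi$ preserves the order of nonnegative functions, and $\Phi[U]\geq U$.
By \eqref{eq:key} and the smallness assumption, $\Phi[2U]\leq 2U$.
Thus the iterates $\Phi^k[U]$ increase to a function $w\leq 2U\leq2\|u_0\|_\infty$,
and $w=\Phi[w]$ by monotone convergence.
Bounded nonnegative solutions of \eqref{eq:mild} are unique by Gronwall's inequality,
so $u=w$ on $(0,T_*)$. Hence $u$ is bounded, $T_*=\infty$ and $u\leq2U$.

By \eqref{eq:mono} with $s=t$, the left-hand side of \eqref{eq:key}
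is at least $tU(t)^p$. This gives the stated decay of $U$.
\end{proof}

It remains to combine the two propositions.

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:norm} and Propositions \ref{pro:esti} and \ref{pro:ex},
$\|\cdot\|_X$ is a separating norm, with $c=(2^pB)^{-1/(p-1)}$
and any $C>\max\{c,2^q(p-1)^{1-q}\}$.
Note that Proposition \ref{pro:esti} also covers the case $\|u_0\|_X=\infty$.

Let $\|\cdot\|_{(1)}$ and $\|\cdot\|_{(2)}$ be separating norms
with constants $c_1,C_1$ and $c_2,C_2$, and let $0\leq f\in L^\infty(\R^n)$.
If $0<\|f\|_{(1)}<\infty$, then the datum $c_1f/\|f\|_{(1)}$ gives a global solution,
so its second norm is less than $C_2$. Thus
\[
	\|f\|_{(2)}\leq \frac{C_2}{c_1}\|f\|_{(1)},
\]
and this is trivial when $\|f\|_{(1)}$ is $0$ or $\infty$.
Exchanging the two norms proves their equivalence on nonnegative functions.
\end{proof}

\end{document}
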